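\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\newcommand{\cp}{\capp_p}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\lQo}{\underline{Q}_0}
\newcommand{\uQo}{\overline{Q}_0}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\vint}{\mathchoice{{-}\mkern-19mu}{{-}\mkern-16mu}{}{}\int}

\begin{document}

\title{Capacity estimates for annuli and condensers in metric spaces
under Sobolev or Poincar\'e inequalities}
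\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We show that, for every $1\le p<\infty$, the variational $p$-capacity of an
annulus $B(x,R)\setm B(x,r)$ with $2r\le R$ is determined up to constants by
the measures of the balls centred at $x$. It suffices that these balls support
either a Sobolev inequality, or a $p$-Poincar\'e inequality together with
doubling and reverse-doubling. The best earlier result of this kind required
$p>1$ and a Poincar\'e inequality with an exponent below $p$.
In complete spaces with a doubling measure we extend the estimate to arbitrary
compact sets and, for $p>1$, to arbitrary condensers, thin annuli included.
The first extension holds if and only if the space supports a Sobolev
inequality, and the second if and only if it supports a $p$-Poincar\'e
inequality.}

\bigskip
\noindent{\small \emph{Key words and phrases}:
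annulus, capacity, condenser, doubling measure, exponent sets, median,
metric space, $p$-parabolic space, Poincar\'e inequality, Sobolev inequality,
truncation, Wolff energy.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 31C45; Secondary: 30L99, 31C15, 31E05, 46E36.}

\section{Introduction}

This paper is about when the variational $p$-capacity in a metric measure
space $X=(X,d,\mu)$ can be read off from the measures of balls.
Fix $x\in X$ and write $B_r=B(x,r)$.
Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBL} introduced the exponent sets
\begin{align*}
\lQo&=\{q>0:\mu(B_r)/\mu(B_R)\lesssim (r/R)^q\text{ for }0<r<R\le1\},\\
\uQo&=\{q>0:\mu(B_r)/\mu(B_R)\gtrsim (r/R)^q\text{ for }0<r<R\le1\}.
\end{align*}
Their main result, \cite[Theorem~1.1]{BBL}, concerns doubling measures
supporting a $p$-Poincar\'e inequality and the estimates
\begin{align}
\cp(B_r,B_R)&\simeq \mu(B_r)/r^p
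 \quad\text{for }0<2r\le R\le R_0, \label{eq-small}\\
\cp(B_r,B_R)&\simeq \mu(B_R)/R^p
 \quad\text{for }0<2r\le R\le R_0, \label{eq-large}
\end{align}
where $R_0<\frac14\diam X$. It says that $p\in\interior\lQo$ is sufficient and
$p\in\lQo$ is necessary for \eqref{eq-small}, and likewise for $\uQo$
and~\eqref{eq-large}. In \cite[Section~4]{BBLvol} the same authors went on to
prove the estimate \eqref{eq-main} below for $p>1$, assuming doubling,
reverse-doubling and a $p_0$-Poincar\'e inequality at $x$ for some $p_0<p$.

Our first result covers all $p\ge1$, does without the smaller exponent $p_0$,
and applies also in spaces with no Poincar\'e inequality.
Fix $0<R_0\le\infty$ and consider the following two conditions at $x$; the
terminology is explained in Section~\ref{sect-prelim}.
\begin{itemize}
\item[(P)] $X$ supports a $p$-Poincar\'e inequality at $x$, $\mu$ is doubling
at $x$, and there are $\gamma,\tau>1$ such that
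$\mu(B_{\tau\rho})\ge\gamma\mu(B_\rho)$ for $0<\rho\le R_0$
(\emph{reverse-doubling}).
\item[(S)] There are $q>p$ and $C_S$ such that the \emph{Sobolev inequality}
\[
\biggl(\vint_{B_\rho}|u|^q\,d\mu\biggr)^{1/q}
\le C_S\rho\biggl(\vint_{B_\rho}g_u^p\,d\mu\biggr)^{1/p}
\]
holds for all $0<\rho\le R_0$ and $u\in N^{1,p}_0(B_\rho)$.
\end{itemize}
Both follow from the hypotheses of \cite[Theorem~1.1]{BBL}, see
\cite[Chapters~3--5]{BBbook}.

\begin{thm}\label{thm-annuli}
Let $1\le p<\infty$ and assume that \textup{(P)} or \textup{(S)} holds at $x$.
Then, for $0<2r\le R\le R_0$,
\begin{equation}\label{eq-main}
\cp(B_r,B_R)\simeq
\begin{cases}
\displaystyle\biggl(\int_r^R\Bigl(\frac{\rho}{\mu(B_\rho)}\Bigr)^{1/(p-1)}
 \,d\rho\biggr)^{1-p}, &\text{if }p>1,\\[4mm]
\displaystyle\inf_{r\le\rho\le R}\frac{\mu(B_\rho)}{\rho}, &\text{if }p=1.
\end{cases}
\end{equation}
The comparison constants depend only on $p$ and the constants in
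\textup{(P)} or~\textup{(S)}.
\end{thm}

In particular, the borderline estimates in \cite[Theorem~1.2]{BBL} hold with
$p_0=p$. We also get the exact ranges of \eqref{eq-small} and~\eqref{eq-large}.

\begin{cor}\label{cor-ranges}
Assume that \textup{(P)} or \textup{(S)} holds at $x$, with $R_0<\infty$.
\begin{enumerate}
\item If $p>1$, then \eqref{eq-small} is equivalent to $p\in\interior\lQo$, and
\eqref{eq-large} to $p\in\interior\uQo$.
\item If $p=1$, then \eqref{eq-small} is equivalent to $1\in\lQo$, and
\eqref{eq-large} to $1\in\uQo$.
\end{enumerate}
\end{cor}

Theorem~\ref{thm-annuli} raises two questions: whether its hypotheses are
necessary, and what happens when $r>R/2$. To address them we let the plates of
the condenser be arbitrary. If $(\nu_t)_{t>0}$ are finite Borel measures on $X$,
nonincreasing in $t$, we define their \emph{Wolff energy} to be
\begin{equation}\label{eq-W}
W_p=\begin{cases}
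\displaystyle\biggl(\int_0^\infty\!\!\int_X
 \Bigl(\frac{t\,\nu_t(B(y,t))}{\mu(B(y,t))}\Bigr)^{1/(p-1)}
 \,d\nu_t(y)\,dt\biggr)^{p-1}, &\text{if }p>1,\\[4mm]
\displaystyle\sup_{y\in X,\ t>0}\frac{t\,\nu_t(B(y,t))}{\mu(B(y,t))},
 &\text{if }p=1.
\end{cases}
\end{equation}
We denote it by $W_p(\nu,R)$ when $\nu_t=\nu$ for $t<R$ and $\nu_t=0$ for
$t\ge R$. For the Dirac measure at $x$, the number $1/W_p(\nu,R)$ is, up to
constants, the right-hand side of \eqref{eq-main} with $r=0$.

\begin{thm}\label{thm-compact}
Let $1\le p<\infty$, and assume that $X$ is complete and $\mu$ is doubling.
If \textup{(S)} holds at every point, with uniform $q$ and $C_S$, then
\begin{equation}\label{eq-compact}
\cp(K,B(x,R))\simeq\sup_\nu\frac1{W_p(\nu,R)}
\end{equation}
for all $x\in X$, $0<R\le R_0$ and nonempty compact $K\subset B(x,R/2)$,
where $\nu$ runs over the probability measures on $K$.

Conversely, if \eqref{eq-compact} holds for all such $x$, $R$ and $K$, then
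\textup{(S)} holds uniformly at every point, with $R_0$ replaced by $R_0/2$.
\end{thm}

Next, let $E$ and $F$ be disjoint nonempty compact sets. For a probability
measure $\pi$ on $E\times F$, let $W_p(\pi)$ be the Wolff energy of the measures
\[
\pi_t(A)=\int_{\{d(y,z)>t\}}(\chi_A(y)+\chi_A(z))\,d\pi(y,z),\quad t>0.
\]
By $\cp(E,F;G)$ we mean the capacity of the condenser $(E,F)$ with the energy
measured in $G$, see Section~\ref{sect-prelim}.

\begin{thm}\label{thm-condenser}
Let $1<p<\infty$, and assume that $X$ is complete and $\mu$ is doubling.
Then $X$ supports a $p$-Poincar\'e inequality if and only if there is
$\sigma\ge1$ such that
\begin{equation}\label{eq-condenser}
\cp(E,F;\sigma B)\simeq\sup_\pi\frac1{W_p(\pi)}
\end{equation}
for all balls $B$ and all disjoint nonempty compact $E,F\subset B$,
where $\pi$ runs over the probability measures on $E\times F$.

Moreover, in that case
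\begin{equation}\label{eq-all-annuli}
\cp(B_r,B_R)\simeq\sup_\pi\frac1{W_p(\pi)}
\quad\text{whenever }0<r<R\text{ and }B_R\ne X,
\end{equation}
where $\pi$ runs over the compactly supported probability measures on
$B_r\times\partial B_R$.
\end{thm}

The comparison constants in these two theorems are independent of the sets,
centres and radii. Unlike \eqref{eq-main}, the formula \eqref{eq-all-annuli}
is variational, but it involves only $d$ and $\mu$, and neither curves nor
gradients. Theorem~\ref{thm-condenser} is false for $p=1$, by
Example~\ref{ex-p=1}. For annuli around a single point we prove the necessity
of (P) only for radial weights on $\R^n$ which are doubling at the origin
(Proposition~\ref{prop-radial}). In general it is not necessary, by
Example~\ref{ex-bow-tie}.

The proof of Theorem~\ref{thm-annuli} also removes doubling, reverse-doubling
and the exponent $p_0$ from the parabolicity criterion in
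\cite[Theorem~5.5]{BBLvol}. An unbounded space is \emph{$p$-parabolic} if
$\cp(B_r,X)=0$ for all $r>0$.

\begin{prop}\label{prop-parabolic}
Let $p>1$. Assume that $X$ is unbounded and supports a $p$-Poincar\'e
inequality at $x$, and that there is $J\ge1$ such that
\begin{equation}\label{eq-jumps}
\mu(\{y:d(y,x)\le\rho\})\le J\mu(B_\rho)\quad\text{for all }\rho>0.
\end{equation}
Then $X$ is $p$-parabolic if and only if
$\int_1^\infty(\rho/\mu(B_\rho))^{1/(p-1)}\,d\rho=\infty$.
\end{prop}

Condition \eqref{eq-jumps} holds with $J=1$ in every weighted $\R^n$ and on every
Riemannian manifold. It cannot be omitted, see Example~\ref{ex-jumps}.

We now comment on other related work. For $p=2$ and $A_2$-weighted $\R^n$,
\eqref{eq-main} goes back to Fabes--Jerison--Kenig~\cite{FJK}. Volume criteria
for parabolicity of manifolds can be found in Holopainen--Koskela~\cite{HoKo}
and Coulhon--Holopainen--Saloff-Coste~\cite{CHS}.
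Under global doubling and Poincar\'e assumptions, the second equivalence in
Corollary~\ref{cor-ranges}\,(a) is due to
Bj\"orn--Bj\"orn--Christensen~\cite[Theorem~1.3]{BBC}. They obtained the second
equivalence in (b) for radial weights, and left the borderline case
$p=1=\inf\uQo$ open for other measures. Explicit estimates for thin annuli,
under annular decay or corkscrew conditions, were given in~\cite{BBLthin}.

In unweighted $\R^n$ with $p>1$, \eqref{eq-compact} is a form of Wolff's
inequality, see Hedberg--Wolff~\cite{HeWo}. In complete spaces with a doubling
measure and a Poincar\'e inequality, Wolff potential estimates were obtained by
Bj\"orn--MacManus--Shanmugalingam~\cite{BMS}, while the case $p=1$ corresponds
to the boxing inequality of
Kinnunen--Korte--Shanmugalingam--Tuominen~\cite{KKST}. On manifolds, related
upper bounds for potentials can be derived from Sobolev inequalities through
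heat kernel bounds when $p=2$ (Grigor'yan~\cite{Gri}) or through the iteration
of Kilpel\"ainen--Mal\'y~\cite{KiMa}. Those arguments use an equation, whereas
ours do not. We have not found the equivalences in Theorems~\ref{thm-compact}
and~\ref{thm-condenser} in the literature.

Our main tool is Maz'ya's truncation method, see \cite{Mazya}
and~\cite{HaKo}. In the telescoping argument of \cite{BBL}, the balls are
nested and the same energy is counted once for each scale. We truncate the test
function between the successive record values of its medians, so that different
scales draw their energy from disjoint sets. Chains of medians as such are
standard. Agarwal~\cite{Aga} recently used them for an analogue of
\eqref{eq-main} for fractional capacities, where no Poincar\'e inequality is
involved.

The paper is organized as follows. Section~\ref{sect-prelim} collects the
background and Section~\ref{sect-trunc} contains the truncation lemma.
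The results on annuli are proved in Section~\ref{sect-annuli}.
In Section~\ref{sect-upper} we discretize the Wolff energy and obtain the upper
bounds in Theorems~\ref{thm-compact} and~\ref{thm-condenser}, whose proofs are
completed in Sections~\ref{sect-Sob} and~\ref{sect-PI}.
The hypotheses are tested on examples in Section~\ref{sect-sharp}.

\section{Background on metric spaces}\label{sect-prelim}

Throughout, $1\le p<\infty$, $p'=p/(p-1)\in(1,\infty]$, and $\mu$ is a complete
Borel measure which is positive and finite on balls. Balls are open, radii are
finite, and $\sigma B(y,t)=B(y,\sigma t)$. The notation $a\lesssim b$ means that
$a\le Cb$ with $C$ depending only on the constants in the hypotheses, and
$a\simeq b$ means that $a\lesssim b\lesssim a$.
We refer to Bj\"orn--Bj\"orn~\cite{BBbook} for the following basic facts.

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if
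$|u(y)-u(z)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve
$\gamma$, where $y$ and $z$ are its end points. The space $N^{1,p}(X)$ consists of
the everywhere defined $u\in L^p(X)$ with an upper gradient in $L^p(X)$, and
$N^{1,p}_0(\Om)$ of those which vanish outside $\Om$. Such a function has a
minimal $p$-weak upper gradient $g_u$, which is an $L^p$-limit of upper
gradients. For $0\le a<b$, the truncation
\begin{equation}\label{eq-trunc}
v=\min\{(u-a)_+,b-a\}\quad\text{satisfies}\quad
g_v=g_u\chi_{\{a<u<b\}}\text{ a.e.}
\end{equation}
For $E\subset\Om$ with $\Om$ open, $\cp(E,\Om)=\inf_u\int_X g_u^p\,d\mu$, the
infimum being over all $u\in N^{1,p}(X)$ with $\chi_E\le u\le\chi_\Om$. We call
these $u$ \emph{admissible}. For disjoint compact subsets $E$ and $F$ of an open
set $G$ we put $\cp(E,F;G)=\inf\int_G g^p\,d\mu$, the infimum being over all upper
gradients $g$ of Lipschitz functions on $X$ which are $1$ on $E$ and $0$ on $F$.

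The measure is \emph{doubling at $x$} if $\mu(B_{2\rho})\le C\mu(B_\rho)$ for all
$\rho>0$. The space supports a \emph{$p$-Poincar\'e inequality at $x$} if there
are $C$ and $\lambda\ge1$ such that
\[
\vint_{B_\rho}|u-u_{B_\rho}|\,d\mu
\le C\rho\biggl(\vint_{B_{\lambda\rho}}g^p\,d\mu\biggr)^{1/p}
\]
for all $\rho>0$, all integrable $u$ and all upper gradients $g$ of $u$. Here
$u_B=\vint_B u\,d\mu$ is the mean value. The inequality then holds also for
Lipschitz $u$, and with $g=g_u$. When ``at $x$'' is omitted, these conditions are
required at all points with uniform constants. If $X$ is complete and $\mu$ is
doubling, then closed bounded sets are compact.

The following known results are needed only in Sections~\ref{sect-Sob}
and~\ref{sect-PI}.

\begin{thm}\label{thm-known}
Assume that $X$ is complete and $\mu$ is doubling, and let $\Om\ne X$ be bounded
and open.
\begin{enumerate}
\item \textup{(Eriksson-Bique--Poggi-Corradini~\cite[Theorem~1.1]{EBPC})}
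If $K\subset\Om$ is compact, then $\cp(K,\Om)$ can be computed using only
Lipschitz admissible functions.
\item \textup{(Keith~\cite[Theorem~2]{Keith})}
If the $p$-Poincar\'e inequality holds for Lipschitz functions and their upper
gradients, then $X$ supports a $p$-Poincar\'e inequality.
\item \textup{(Keith--Zhong~\cite[Theorem~1.0.1]{KeZh})}
If $p>1$ and $X$ supports a $p$-Poincar\'e inequality, then it supports a
$p_0$-Poincar\'e inequality for some $1\le p_0<p$.
\item \textup{(\cite[Chapter~6]{BBbook})}
Under the assumptions in \textup{(c)},
$\cp(\bigcup_jE_j,\Om)=\lim_{j}\cp(E_j,\Om)$ whenever
$E_1\subset E_2\subset\dots\subset\Om$.
\end{enumerate}
\end{thm}

Part (a) is stated in \cite{EBPC} with locally Lipschitz functions. In our
situation these have compact support and are therefore Lipschitz.

\section{Truncation between medians}\label{sect-trunc}

\emph{In this section $u\in N^{1,p}(X)$ has bounded support and $0\le u\le1$.}
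\medskip

We first note two common consequences of (P) and (S). That a Sobolev inequality
implies doubling was discovered by Korobenko--Maldonado--Rios~\cite{KMR}. We
include their argument, to show that it uses only balls centred at $x$.

\begin{lem}\label{lem-basic}
Assume \textup{(P)} or \textup{(S)} at $x$. Then there is $D\ge1$ such that
$\mu(B_R)\le D\mu(B_{R/2})$ for $0<R\le R_0$. If moreover $u=0$ outside $B_R$,
then
\begin{equation}\label{eq-top}
\frac{\mu(B_R)}{R^p}\,(u_{B_R})^p\lesssim\int_X g_u^p\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
Under (P), the first claim is an assumption. Since $u=0$ on a subset of
$B^*=B_{\tau R}$ with measure at least $(1-1/\gamma)\mu(B^*)$, we have
$u_{B_R}\lesssim u_{B^*}\lesssim\vint_{B^*}|u-u_{B^*}|\,d\mu$, and the Poincar\'e
inequality gives~\eqref{eq-top}.

Under (S), \eqref{eq-top} follows from H\"older's inequality. Let
$s_j=(1+2^{-j})R/2$, $v_j=\mu(B_{s_j})/\mu(B_R)$ and $\kappa=q/p>1$. Applying (S)
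in $B_R$ to a $2^{j+2}/R$-Lipschitz function which is $1$ in $B_{s_{j+1}}$ and $0$
outside $B_{s_j}$, we get $v_{j+1}\le(2^{j+2}C_S)^qv_j^\kappa$. Hence
\[
v_n^{\kappa^{-n}}\le v_1^{1/\kappa}
\prod_{j=1}^{n-1}(2^{j+2}C_S)^{q\kappa^{-j-1}}\lesssim v_1^{1/\kappa}.
\]
As $v_n\ge\mu(B_{R/2})/\mu(B_R)>0$, the left-hand side tends to $1$. Thus
$\mu(B_R)\lesssim\mu(B_{3R/4})$, and we apply this three times.
\end{proof}

For $0<\theta<1$, the \emph{$\theta$-median} of $u$ in a ball $B$ is
\[
m(B)=\sup\{t:\mu(B\cap\{u\ge t\})\ge\theta\mu(B)\}\in[0,1].
\]
It satisfies
\begin{equation}\label{eq-median}
\mu(B\cap\{u>m(B)\})\le\theta\mu(B)\le\mu(B\cap\{u\ge m(B)\})
\quad\text{and}\quad m(B)\le\frac{u_B}{\theta}.
\end{equation}

\begin{lem}\label{lem-step}
Let $B=B_\rho$ and $0\le a<b$, and assume that
$\mu(B\cap\{u\ge b\})\ge\theta\mu(B)$.
\begin{enumerate}
\item If $X$ supports a $p$-Poincar\'e inequality at $x$ and
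$\mu(B\cap\{u>a\})\le\frac12\mu(B)$, then, with $\Lambda=\lambda$,
\begin{equation}\label{eq-step}
(b-a)^p\frac{\mu(B)}{\rho^p}\lesssim\int_{\Lambda B\cap\{a<u<b\}}g_u^p\,d\mu.
\end{equation}
\item Let $L\ge1$ and assume \textup{(S)} at $x$. There is
$\theta_0=\theta_0(L,p,q,C_S)>0$ such that if $\theta\le\theta_0$, $2\rho\le R_0$
and $\mu(2B\cap\{u>a\})\le L\theta\mu(B)$, then \eqref{eq-step} holds with
$\Lambda=2$.
\end{enumerate}
The implicit constants are allowed to depend on $\theta$.
\end{lem}

\begin{proof}
Let $v$ be as in~\eqref{eq-trunc}.

(a) The sets $B\cap\{v=0\}$ and $B\cap\{v=b-a\}$ both have measure at least
$\theta\mu(B)$, and on one of them $|v-v_B|\ge\frac12(b-a)$. So
$\vint_B|v-v_B|\,d\mu\ge\frac12\theta(b-a)$, and we apply the Poincar\'e
inequality to $v$.

(b) Let $\eta$ be $1/\rho$-Lipschitz with $\chi_B\le\eta\le\chi_{2B}$. Then
$v\eta\in N^{1,p}_0(2B)$ and $g_{v\eta}\le g_v+v/\rho$. By (S) and
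Lemma~\ref{lem-basic},
\[
(b-a)\Bigl(\frac\theta D\Bigr)^{1/q}
\le2C_S\rho\biggl(\vint_{2B}g_v^p\,d\mu\biggr)^{1/p}+2C_S(b-a)(L\theta)^{1/p}.
\]
Since $q>p$, the last term is at most half of the left-hand side when $\theta$
is small enough.
\end{proof}

\section{Capacity estimates for annuli}\label{sect-annuli}

For positive numbers $c_k$, indexed by a finite set, H\"older's inequality and
its case of equality show that
\begin{equation}\label{eq-series}
\min\Bigl\{\sum_k a_k^pc_k:a_k\ge0,\ \sum_ka_k=1\Bigr\}=
\begin{cases}
\bigl(\sum_kc_k^{1/(1-p)}\bigr)^{1-p},&\text{if }p>1,\\
\min_kc_k,&\text{if }p=1.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-annuli}]
Write $R=\beta^nr$ with an integer $n\ge1$ and $2\le\beta<4$. For $0\le k\le n$
let $\rho_k=\beta^{-k}R$, $B^k=B_{\rho_k}$ and $c_k=\mu(B^k)/\rho_k^p$.
By Lemma~\ref{lem-basic}, $\mu(B^{k-1})\le L\mu(B^k)$ with $L=D^2$. Therefore the
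quantity in \eqref{eq-series} is comparable to the right-hand side of
\eqref{eq-main}, both for the index set $\{0,\dots,n\}$ and for
$\{0,\dots,n-1\}$.

For the upper bound, take $a_0,\dots,a_{n-1}\ge0$ with sum $1$. The piecewise
linear function of $d(\cdot,x)$ which is $1$ in $B_r$ and drops by $a_k$ between
$\rho_{k+1}$ and $\rho_k$ is admissible. Hence
\begin{equation}\label{eq-upper}
\cp(B_r,B_R)\le2^p\sum_{k=0}^{n-1}a_k^pc_k,
\end{equation}
and we minimize over $a_k$.

For the lower bound, let $u$ be admissible. Take $\theta=1/(2L)$ under (P), and
$\theta=\min\{\theta_0,\frac12\}$ under (S). Using $\theta$-medians, put
\[
M_k=\max_{0\le j\le k}m(B^j),\quad a_0=M_0\quad\text{and}\quad
a_k=M_k-M_{k-1},\ 1\le k\le n.
\]
Since $u=1$ in $B^n$, the numbers $a_k\ge0$ have sum $1$. By \eqref{eq-top} and
\eqref{eq-median}, $a_0^pc_0\lesssim\int_Xg_u^p\,d\mu$. If $k\ge1$ and $a_k>0$,
then $M_k=m(B^k)$ and $M_{k-1}\ge m(B^{k-1})$. As $2B^k\subset B^{k-1}$,
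\eqref{eq-median} gives
\[
\mu(B^k\cap\{u\ge M_k\})\ge\theta\mu(B^k)\quad\text{and}\quad
\mu(2B^k\cap\{u>M_{k-1}\})\le L\theta\mu(B^k).
\]
In both cases Lemma~\ref{lem-step} applies and yields
\[
a_k^pc_k\lesssim\int_{\{M_{k-1}<u<M_k\}}g_u^p\,d\mu.
\]
These sets are pairwise disjoint, so
$\sum_{k=0}^na_k^pc_k\lesssim\int_Xg_u^p\,d\mu$. Now use \eqref{eq-series} and take
the infimum over $u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ranges}]
Replacing $R\le1$ by $R\le R_0$ does not change $\lQo$ and $\uQo$, see
\cite[Lemma~2.5]{BBL}. Part (b) is then immediate from \eqref{eq-main} and
Lemma~\ref{lem-basic}.

For (a), let $t_j=2^{-j}R_0$ and $b_j=(t_j^p/\mu(B_{t_j}))^{1/(p-1)}$, $j\ge0$. By
\eqref{eq-main} and Lemma~\ref{lem-basic}, \eqref{eq-small} holds if and only if
there is $C>1$ such that $T_j:=\sum_{i=0}^jb_i\le Cb_j$ for all $j$. If so, then
$T_{j-1}\le(1-1/C)T_j$, and hence for some $\eps>0$,
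\[
b_i\lesssim2^{-\eps(j-i)}b_j\quad\text{for }0\le i\le j.
\]
Conversely, this inequality implies that $T_j\lesssim b_j$. It says precisely that
$p+\eps(p-1)\in\lQo$.

In the same way, \eqref{eq-large} is equivalent to
$\sum_{j=i}^\infty b_j\lesssim b_i$, and thus to $b_j\lesssim2^{-\eps(j-i)}b_i$ for
$0\le i\le j$ and some small $\eps>0$. This means that $p-\eps(p-1)\in\uQo$.
\end{proof}

Without doubling, we let the measures rather than the radii of the balls grow
geometrically.

\begin{prop}\label{prop-nondoubling}
Let $p>1$. Assume \eqref{eq-jumps} and a $p$-Poincar\'e inequality at $x$.
If $0<r<R<R'$ and $\mu(B_{R'})\ge2\mu(B_R)$, then
\[
\cp(B_r,B_R)^{1/(1-p)}\lesssim\Bigl(\frac{r^p}{\mu(B_r)}\Bigr)^{1/(p-1)}
+\int_r^{R'}\Bigl(\frac{\rho}{\mu(B_\rho)}\Bigr)^{1/(p-1)}\,d\rho.
\]
\end{prop}

\begin{proof}
Let $V(\rho)=\mu(B_\rho)$. We construct $r=s_0<\dots<s_n=R'$ with
$2\le V(s_j)/V(s_{j-1})\le6J$. Suppose that $s_{j-1}$ has been chosen and that
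$V(R')\ge2V(s_{j-1})$. If $V(R')\le6JV(s_{j-1})$, put $s_j=R'$ and stop. Otherwise
let $s=\sup\{\rho:V(\rho)\le2V(s_{j-1})\}$. By the left continuity of $V$ and
\eqref{eq-jumps}, any $s_j>s$ close enough to $s$ satisfies
$2<V(s_j)/V(s_{j-1})\le3J$. Then $V(R')\ge2V(s_j)$ and we continue. The process
stops since $V(R')<\infty$.

Let $u$ be admissible. Let $m_j$ be its $\frac12$-median in $B_{s_j}$ for $j<n$,
and let $m_n=0$. Then $m_0=1$ and $\mu(B_{s_j}\cap\{u>m_j\})\le\frac12V(s_j)$ for
all $j\le n$. Put $M_j=\max_{i\ge j}m_i$. If $M_{j-1}>M_j$, then
$M_{j-1}=m_{j-1}$, and Lemma~\ref{lem-step}\,(a) with $\theta=1/(12J)$ shows that
\[
(M_{j-1}-M_j)^p\frac{V(s_j)}{s_j^p}\lesssim\int_{\{M_j<u<M_{j-1}\}}g_u^p\,d\mu.
\]
Summing and using \eqref{eq-series}, we obtain
\[
\cp(B_r,B_R)^{1/(1-p)}\lesssim\sum_{j=1}^n s_j^{p'}V(s_j)^{1/(1-p)}.
\]
It remains to insert $s_j^{p'}=r^{p'}+p'\int_r^{s_j}\rho^{1/(p-1)}\,d\rho$ and to
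note that $\sum_{j:s_j\ge\rho}V(s_j)^{1/(1-p)}\lesssim V(\rho)^{1/(1-p)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-parabolic}]
We have $\cp(B_r,X)=\lim_{R\to\infty}\cp(B_r,B_R)$, by \cite[Lemma~4.8]{BBL}.
If the integral converges, then $\mu(X)=\infty$. So $R'$ as in
Proposition~\ref{prop-nondoubling} exists for every $R$, and $\cp(B_r,X)>0$.

The other implication is known. Indeed, \eqref{eq-upper} holds for any measure,
and $c_k^{1/(1-p)}\gtrsim\int_{\rho_k}^{\beta\rho_k}
(\rho/\mu(B_\rho))^{1/(p-1)}\,d\rho$. Hence
$\cp(B_r,B_R)^{1/(1-p)}\gtrsim\int_{4r}^R(\rho/\mu(B_\rho))^{1/(p-1)}\,d\rho$ for
$R>4r$.
\end{proof}

\section{Wolff energies and upper bounds for capacity}\label{sect-upper}

\emph{In Sections~\ref{sect-upper}--\ref{sect-PI}, $X$ is complete and $\mu$ is
doubling.}
\medskip

For $k\in\Z$ let $r_k=4^{-k}$, and let $\BB_k$ be the family of balls with radius
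$r_k$ centred at the points of a maximal $\frac12r_k$-separated set. The balls
$\frac12B$, $B\in\BB_k$, cover $X$. By doubling, for each $\sigma$ the balls
$\sigma B$, $B\in\BB_k$, have bounded overlap, uniformly in $k$. Let $\BB$ be the
disjoint union of all $\BB_k$, and write $r_B=r_k$ for $B\in\BB_k$. For a family
$a=(a_B)_{B\in\BB}$ of nonnegative numbers we put
\[
\|a\|^p=\sum_{B\in\BB}a_B^p\frac{\mu(B)}{r_B^p}\quad\text{and}\quad
A(y,t)=\sum_{B\ni y,\ r_B<t}a_B.
\]

\begin{lem}\label{lem-discrete}
Let $(\nu_t)_{t>0}$ and $W_p$ be as in \eqref{eq-W}, and let $\sigma\ge1$. Then
$W_p\simeq S_\sigma^p$, where
\[
S_\sigma=\biggl\|\biggl(\frac{r_B\,\nu_{r_B}(\sigma B)}{\mu(B)^{1/p}}
\biggr)_{B\in\BB}\biggr\|_{\ell^{p'}}.
\]
Moreover, $W_p(\nu,R)\simeq W_p(\nu,R/2)$ for all $\nu$ and $R$.
\end{lem}

\begin{proof}
For a single measure $\nu$ and $\sigma\ge\frac12$, let $s_k(\nu,\sigma)$ be the
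$\ell^{p'}$-norm of $(r_k\nu(\sigma B)\mu(B)^{-1/p})_{B\in\BB_k}$. Suppose that
$|k-l|\le1$. Each $\sigma B$, $B\in\BB_k$, is covered by the boundedly many balls
$\frac12B'$, $B'\in\BB_l$, which meet it. These satisfy $\mu(B')\simeq\mu(B)$, and
each $B'$ is used boundedly many times. Hence
$s_k(\nu,\sigma)\lesssim s_l(\nu,\frac12)$, and so
\begin{equation}\label{eq-shift}
s_k(\nu,\sigma)\simeq s_l(\nu,\sigma')
\quad\text{for }|k-l|\le1\text{ and fixed }\sigma,\sigma'\ge\tfrac12.
\end{equation}
Let $p>1$ and
\[
e(\nu,t)=\int_X\Bigl(\frac{t^p\nu(B(y,t))}{\mu(B(y,t))}\Bigr)^{1/(p-1)}\,d\nu(y),
\quad\text{so that}\quad
W_p^{1/(p-1)}=\int_0^\infty e(\nu_t,t)\,\frac{dt}t.
\]
Let $r_{k+1}\le t\le r_k$. If $y\in B\cap\frac12B'$ with $B\in\BB_k$ and
$B'\in\BB_{k+1}$, then $\frac12B'\subset B(y,t)\subset2B$. Thus
$s_{k+1}(\nu,\frac12)^{p'}\lesssim e(\nu,t)\lesssim s_k(\nu,2)^{p'}$. Since
$\nu_{r_k}\le\nu_t\le\nu_{r_{k+1}}$, it follows from \eqref{eq-shift} that
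\[
s_k(\nu_{r_k},\sigma)^{p'}\lesssim e(\nu_t,t)
\lesssim s_{k+1}(\nu_{r_{k+1}},\sigma)^{p'}.
\]
Integration gives $W_p\simeq S_\sigma^p$. For $p=1$ the same inequalities hold
without the exponents $p'$, with $e(\nu,t)=\sup_yt\nu(B(y,t))/\mu(B(y,t))$, and we
take suprema instead. Finally, passing from $R/2$ to $R$ adds at most one
generation to $S_\sigma$, so the last claim follows from~\eqref{eq-shift}.
\end{proof}

The next lemma is a standard minimax argument.

\begin{lem}\label{lem-dual}
Let $\psi_i\ge0$ be countably many bounded lower semicontinuous functions on a
compact metric space $Y$. Assume that
$\|(\int\psi_i\,d\omega)_i\|_{\ell^{p'}}>s>0$ for every probability measure
$\omega$ on $Y$. Then there are $b_i\ge0$, only finitely many nonzero, with
$\sum_ib_i^p\le1$ and $\sum_ib_i\psi_i>s$ on $Y$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the convex set of all $f\in C(Y)$ which are majorized by a
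finite sum $\sum_ib_i\psi_i$ with $b_i\ge0$ and $\sum_ib_i^p\le1$. If the
conclusion fails, then $\mathcal C$ is disjoint from the open convex set
$U=\{f\in C(Y):f>s\}$. The Hahn--Banach theorem gives a nonzero signed measure
$\omega$ with $\sup_{\mathcal C}\int f\,d\omega\le\inf_U\int f\,d\omega$. Being
bounded from below on $U$, it is positive, and we normalize it to have mass $1$.
Each sum above is an increasing limit of functions in $\mathcal C$, so
$\sum_ib_i\int\psi_i\,d\omega\le s$. Taking the supremum over $(b_i)$ contradicts
the assumption.
\end{proof}

\begin{lem}\label{lem-test}
Let $E,F\subset X$ be nonempty. Assume that only finitely many $a_B$ are nonzero
and that
\begin{equation}\label{eq-adm}
A(y,d(y,z))+A(z,d(y,z))\ge1\quad\text{for all }y\in E\text{ and }z\in F.
\end{equation}
Then there is a Lipschitz function $u\colon X\to[0,1]$, with $u=1$ on $E$ and
$u=0$ on $F$, which has an upper gradient with $L^p$-norm $\lesssim\|a\|$.
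\end{lem}

\begin{proof}
Let $N$ bound the overlap of each $\BB_k$ and let
$g=2N\max_B(a_B/r_B)\chi_{2B}$. Then $g$ is bounded and
$\int_Xg^p\,d\mu\lesssim\|a\|^p$. Let $\varphi$ be $0$ on $[0,\frac14]$, $1$ on
$[1,\infty)$ and linear in between. For $y\in X$ define
\[
f_y(w)=\sum_{B\ni y}a_B\,\varphi\Bigl(\frac{d(w,y)}{r_B}\Bigr).
\]
Then $f_y(y)=0$ and $f_y(w)\ge A(y,d(w,y))$. Also, $f_y$ is a piecewise linear
function of $d(w,y)$. When $r_{k+1}<d(w,y)<r_k$, only the at most $N$ balls
$B\in\BB_k$ containing $y$ contribute to its slope. Each contributes
$4a_B/(3r_B)$ and satisfies $w\in2B$. Thus the functions $f_y$ are uniformly
Lipschitz and have $g$ as a common upper gradient.

Consequently, the pseudometric $\delta(w,w')=\sup_y|f_y(w)-f_y(w')|$ is bounded by a
multiple of $d(w,w')$, and by $\int_\gamma g\,ds$ for every rectifiable curve
$\gamma$ from $w$ to $w'$. By \eqref{eq-adm},
$\delta(y,z)\ge\max\{f_y(z),f_z(y)\}\ge\frac12$ for $y\in E$ and $z\in F$. So we can
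take $u=\min\{1,2\inf_{z\in F}\delta(\cdot,z)\}$, with upper gradient $2g$.
\end{proof}

\begin{prop}\label{prop-upper}
The inequalities $\lesssim$ in \eqref{eq-compact} and \eqref{eq-condenser} hold
without any Sobolev or Poincar\'e inequality.
\end{prop}

\begin{proof}
For \eqref{eq-condenser}, apply Lemma~\ref{lem-dual} on $Y=E\times F$ to
\[
\psi_B(y,z)=\frac{r_B}{\mu(B)^{1/p}}(\chi_B(y)+\chi_B(z))\chi_{\{d(y,z)>r_B\}},
\quad B\in\BB.
\]
The $\ell^{p'}$-norm of $(\int\psi_B\,d\pi)_B$ is the quantity $S_1=S_1(\pi)$ for the
family $(\pi_t)$. For any $0<s<\inf_\pi S_1(\pi)$ we get numbers $b_B$ such that
$a_B=b_Br_B\mu(B)^{-1/p}/s$ satisfies \eqref{eq-adm} and $\|a\|\le1/s$. By
Lemma~\ref{lem-test}, the capacity is $\lesssim s^{-p}$, and
Lemma~\ref{lem-discrete} gives the claim.

For \eqref{eq-compact}, we may assume that $F=X\setm B(x,R)$ is nonempty, as
otherwise the capacity is zero. We argue in the same way with $Y=E=K$ and
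$\psi_B=r_B\mu(B)^{-1/p}\chi_B$ for $r_B<R/2$. This gives $A(y,R/2)\ge1$ for
$y\in K$, which implies \eqref{eq-adm} since $d(y,z)>R/2$ for $z\in F$. Hence the
capacity is $\lesssim\sup_\nu1/W_p(\nu,R/2)\simeq\sup_\nu1/W_p(\nu,R)$.
\end{proof}

\section{Lower bounds for compact sets and the Sobolev inequality}
\label{sect-Sob}

We now run the argument from Section~\ref{sect-annuli} around all points at once.

\begin{proof}[Proof of Theorem~\ref{thm-compact}]
Assume that (S) holds uniformly. Then $B(x,R)\ne X$, since (S) would otherwise
fail for $u\equiv1$. By Proposition~\ref{prop-upper} and
Theorem~\ref{thm-known}\,(a), it suffices to show that
\begin{equation}\label{eq-goal}
1\lesssim W_p(\nu,R)\int_Xg_u^p\,d\mu
\end{equation}
for every continuous admissible $u$ and every probability measure $\nu$ on $K$.

Let $\BB'=\{B\in\BB:r_B<R/2\}=\bigcup_{k\ge k_0}\BB_k$. Choose $L$ so that
$\mu(6B)\le L\mu(B)$ for all balls, and use $\theta$-medians with
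$\theta=\min\{\theta_0,\frac12\}$, where $\theta_0$ is given by
Lemma~\ref{lem-step}\,(b). For $B\in\BB_{k_0}$ let $M_B=0$, and for the other
$B\in\BB'$ let
\[
M_B=\max\{m(B'):B'\in\BB',\ r_{B'}>r_B\text{ and }2B'\cap2B\ne\varnothing\}.
\]
Put $a_B=(m(B)-M_B)_+$ for $B\in\BB'$, and $a_B=0$ otherwise.

\emph{Step}~1. \emph{We have $\|a\|^p\lesssim\int_Xg_u^p\,d\mu$.}
If $B\in\BB_{k_0}$ and $a_B>0$, then $B$ meets $B(x,R)$. There are boundedly many
such balls, and $a_B\lesssim u_{B(x,R)}$ by \eqref{eq-median}. Their contribution
is thus controlled by~\eqref{eq-top}.

Next let $B\in\BB_k$, with $k>k_0$ and $a_B>0$. Its centre lies in $\frac12B'$ for
some $B'\in\BB_{k-1}$. Then $2B\subset B'\subset6B$ and $M_B\ge m(B')$, so that
$\mu(2B\cap\{u>M_B\})\le\theta\mu(B')\le L\theta\mu(B)$. By
Lemma~\ref{lem-step}\,(b), applied at the centre of $B$,
\[
a_B^p\frac{\mu(B)}{r_B^p}\lesssim\int_{G_B}g_u^p\,d\mu,
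\quad\text{where }G_B=2B\cap\{M_B<u<m(B)\}.
\]
If $r_{B'}>r_B$, then either $2B'\cap2B=\varnothing$ or $m(B')\le M_B$. In both
cases $G_{B'}\cap G_B=\varnothing$. Within one generation the sets $G_B$ have
bounded overlap. Summing over $B$ finishes this step.

\emph{Step}~2. \emph{We have $\sum_Ba_B\chi_{4B}\ge1$ on $K$.}
Let $y\in K$ and $0<t<1$. By continuity, $m(B)>t$ for all small balls containing
$y$. Among the $B\in\BB'$ with $y\in4B$ and $m(B)>t$, choose one with maximal
radius. If $M_B>t$, then there is $B'\in\BB'$ with $r_{B'}\ge4r_B$, $m(B')>t$ and
$2B'\cap2B\ne\varnothing$. The distance from $y$ to its centre is less than
$6r_B+2r_{B'}<4r_{B'}$, which contradicts the maximality. Hence
$M_B\le t<m(B)$. The intervals $[M_B,m(B))$ with $y\in4B$ therefore cover
$(0,1)$, as required.

Integrating with respect to $\nu$ and using H\"older's inequality and
Lemma~\ref{lem-discrete}, we get
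\[
1\le\sum_{B\in\BB'}a_B\nu(4B)\lesssim\|a\|\,W_p(\nu,R/2)^{1/p}.
\]
Together with Step~1, this proves~\eqref{eq-goal}.

Conversely, assume \eqref{eq-compact}. Let $B=B(x,\rho)$ and $R=2\rho\le R_0$. By
doubling, there is $s>p$ such that $\mu(B(y,t))\gtrsim(t/R)^s\mu(B)$ whenever
$t\le R$ and $B(y,t)$ meets $B$. Let $K\subset B$ be compact with
$\delta:=\mu(K)/\mu(B)>0$, and let $\nu=\mu|_K/\mu(K)$. Then
\[
\frac{t\,\nu(B(y,t))}{\mu(B(y,t))}\lesssim
\frac t{\mu(B)}\min\Bigl\{\frac1\delta,\Bigl(\frac Rt\Bigr)^s\Bigr\}
\quad\text{for }y\in X\text{ and }0<t<R.
\]
Splitting the range of $t$ at $\delta^{1/s}R$ gives
$W_p(\nu,R)\lesssim\rho^p\delta^{-p/q}/\mu(B)$, where $q=sp/(s-p)>p$. Hence
\[
\Bigl(\frac{\mu(K)}{\mu(B)}\Bigr)^{p/q}\lesssim\frac{\rho^p}{\mu(B)}\cp(K,2B).
\]
We conclude by Maz'ya's argument. For $u\in N^{1,p}_0(B)$, apply this to compact
subsets of $E_j=\{|u|\ge2^j\}$, testing with the normalized truncation of $|u|$
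between $2^{j-1}$ and $2^j$. By the inner regularity of $\mu$, and since $p/q<1$,
\begin{align*}
\biggl(\vint_B|u|^q\,d\mu\biggr)^{p/q}
&\lesssim\sum_{j\in\Z}2^{jp}\Bigl(\frac{\mu(E_j)}{\mu(B)}\Bigr)^{p/q}\\
&\lesssim\frac{\rho^p}{\mu(B)}\sum_{j\in\Z}\int_{\{2^{j-1}<|u|<2^j\}}g_u^p\,d\mu
\le\rho^p\vint_Bg_u^p\,d\mu.\qedhere
\end{align*}
\end{proof}

\section{Lower bounds for condensers and the Poincar\'e inequality}
\label{sect-PI}

With two arbitrary plates, a pair $(y,z)$ may only use balls smaller than
$d(y,z)$. We therefore select the balls by means of a maximal function, and this
is where $p>1$ is used. The numbers $\eps_B$ below are counted as in the
weak-type estimates on hyperbolic fillings in Bonk--Saksman~\cite{BoSa}.

\begin{lem}\label{lem-select}
Let $p>1$ and assume that $X$ supports a $p$-Poincar\'e inequality. Then there is
$\sigma\ge1$ with the following property. Let $E$ and $F$ be subsets of a ball
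$B^*$, and let $g$ be an upper gradient of a Lipschitz function $u$ with $u=1$ on
$E$ and $u=0$ on $F$. Then there is a family $a$ satisfying \eqref{eq-adm} and
$\|a\|^p\lesssim\int_{\sigma B^*}g^p\,d\mu$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm-known}\,(c), $X$ supports a $p_0$-Poincar\'e inequality with
$p_0<p$ and some dilation $\lambda$. Let $\sigma=17\lambda$ and
$h=(\mathcal M(g^{p_0}\chi_{\sigma B^*}))^{1/p_0}$, where $\mathcal M$ is the
noncentred Hardy--Littlewood maximal operator. By the maximal theorem,
$\int_Xh^p\,d\mu\lesssim\int_{\sigma B^*}g^p\,d\mu$, which we may assume to be
finite. Put
\[
D_k(y)=B(y,8r_k)\quad\text{and}\quad H_k(y)=\inf_{D_k(y)}h<\infty.
\]
Let $y\in E$ and $z\in F$, and let $j$ be such that $r_j<d(y,z)\le4r_j$. Then
$D_{j+1}(z)\subset D_j(y)$, and $\lambda D_j(y)\cup\lambda D_j(z)\subset\sigma B^*$.
We telescope the mean values of $u$ along the balls $D_k(y)$, $k\ge j$, and
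$D_k(z)$, $k>j$. The $p_0$-Poincar\'e inequality gives
\begin{equation}\label{eq-tele}
1=u(y)-u(z)\le C_1\sum_{k=j}^\infty r_k(H_k(y)+H_k(z)),
\end{equation}
where $C_1$ depends only on the doubling and Poincar\'e constants.

Call $k$ a \emph{jump} for $w\in X$ if $H_k(w)>2H_{k-1}(w)$. If $k$ is not a jump,
then $r_kH_k(w)\le\frac12r_{k-1}H_{k-1}(w)$, and hence
\begin{equation}\label{eq-jumpsum}
\sum_{k=j}^\infty r_kH_k(w)\le2r_jH_j(w)
+2\sum_{\text{jumps }k>j}r_kH_k(w).
\end{equation}
For $B\in\BB_k$, let $h_B$ be the supremum of $H_k(w)$ over those $w\in B$ for
which $k$ is a jump, with $h_B=0$ if there are none. Let $\eps_B=1$ if
$8C_1r_B\inf_Bh\ge1$, and $\eps_B=0$ otherwise. We take
\[
a_B=4C_1r_Bh_B+\eps_B.
\]
Note that $H_k(w)\le\inf_Bh$ for $w\in B\in\BB_k$, since $B\subset D_k(w)$.

We first check \eqref{eq-adm}. If $8C_1r_jH_j(w)\ge1$ for $w=y$ or $w=z$, then
$\eps_B=1$ for a ball $B\in\BB_j$ containing $w$, and we are done. Otherwise,
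\eqref{eq-tele} and \eqref{eq-jumpsum} give
$1\le\frac12+\frac12(A(y,d(y,z))+A(z,d(y,z)))$.

To estimate $\|a\|^p=\int_X\sum_{B\ni w}(a_B/r_B)^p\,d\mu(w)$, fix $w$ with
$h(w)<\infty$. If $B\ni w$ and $\eps_B=1$, then $1/r_B\le8C_1h(w)$. Summing a
geometric series shows that $\sum_{B\ni w}(\eps_B/r_B)^p\lesssim h(w)^p$.

Next, suppose that $w\in B\cap B'$, where $B\in\BB_k$, $B'\in\BB_l$, $l\ge k+2$ and
$h_{B'}>0$. Take $v'\in B'$ for which $l$ is a jump. For every $v\in B$ we have
$d(v,v')<4r_k$ and $8r_{l-1}\le2r_k$, so that $D_{l-1}(v')\subset D_k(v)$. Therefore
\[
h_{B'}\ge H_l(v')>2H_{l-1}(v')\ge2H_k(v),
\]
and thus $h_{B'}\ge2h_B$. So the nonzero numbers $h_B$ with $B\ni w$ grow
geometrically along the even generations and along the odd ones. They are all at
most $h(w)$, and each generation has boundedly many. Hence
$\sum_{B\ni w}h_B^p\lesssim h(w)^p$, and altogether
$\|a\|^p\lesssim\int_Xh^p\,d\mu$.
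\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-condenser}]
Assume the $p$-Poincar\'e inequality, and let $B^*$, $g$ and $a$ be as in
Lemma~\ref{lem-select}. Integrating \eqref{eq-adm} with respect to $\pi$, and
using H\"older's inequality and Lemma~\ref{lem-discrete}, we get
\[
1\le\sum_{B\in\BB}a_B\pi_{r_B}(B)\lesssim\|a\|\,W_p(\pi)^{1/p}
\lesssim\biggl(W_p(\pi)\int_{\sigma B^*}g^p\,d\mu\biggr)^{1/p}.
\]
Together with Proposition~\ref{prop-upper}, this proves~\eqref{eq-condenser}.

The Poincar\'e inequality makes $X$ connected, so $\partial B_R$ is nonempty and
compact when $B_R\ne X$. For compact $K\subset B_R$ we have
\[
\cp(K,B_R)=\cp(K,\partial B_R;\sigma B_{2R}).
\]
Indeed, $\ge$ follows from Theorem~\ref{thm-known}\,(a). For $\le$, note that if
$u=0$ on $\partial B_R$ and $g$ is an upper gradient of $u$, then $g\chi_{B_R}$ is
an upper gradient of $u\chi_{B_R}$. Exhausting $B_r$ by compact sets and using
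Theorem~\ref{thm-known}\,(d), we obtain~\eqref{eq-all-annuli}.

Conversely, assume \eqref{eq-condenser} and let $B$ have radius $\rho$. Let
$E,F\subset B$ be disjoint compact sets with $\kappa:=\min\{\mu(E),\mu(F)\}>0$, and
let $\pi$ be the normalized product measure on $E\times F$. Then
$\pi_t\le\mu/\kappa$, $\pi_t(X)\le2$, and $\pi_t=0$ for $t\ge2\rho$. Thus
$W_p(\pi)\lesssim\rho^p/\kappa$ and
\[
\min\{\mu(E),\mu(F)\}\lesssim\rho^p\cp(E,F;\sigma B).
\]
Let $g$ be an upper gradient of a Lipschitz function $u$. Choose $c$ so that
$B\cap\{u\le c\}$ and $B\cap\{u\ge c\}$ both have measure at least
$\frac12\mu(B)$. We apply the last inequality to compact subsets of
$B\cap\{\pm(u-c)\ge t\}$ and $B\cap\{\pm(u-c)\le0\}$, and find that
\[
\frac{\mu(B\cap\{|u-c|\ge t\})}{\mu(B)}\lesssim
\min\biggl\{1,\frac{\rho^p}{t^p}\vint_{\sigma B}g^p\,d\mu\biggr\},\quad t>0.
\]
As $p>1$, integration over $t$ gives
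$\vint_B|u-c|\,d\mu\lesssim\rho(\vint_{\sigma B}g^p\,d\mu)^{1/p}$. Here $c$ can be
replaced by $u_B$ at the cost of a factor $2$, and
Theorem~\ref{thm-known}\,(b) completes the proof.
\end{proof}

\section{Sharpness of the assumptions}\label{sect-sharp}

The sharpness examples in \cite{BBL} are radial weights on $\R^n$. Among such
weights which are doubling at the origin, (P) is exactly the condition needed.

\begin{prop}\label{prop-radial}
Let $X=\R^n$, $n\ge2$, $x=0$ and $R_0=\infty$. Assume that $d\mu=w(|y|)\,dy$ is
doubling at $0$, where $w>0$ a.e. Then the following are equivalent\/\textup{:}
\begin{enumerate}
\item \textup{(P)} holds at $0$\textup{;}
\item \eqref{eq-main} holds for all $0<2r\le R$\textup{;}
\item $\cp(B_r,B_{2r})\gtrsim\mu(B_r)/r^p$ for all $r>0$.
\end{enumerate}
\end{prop}

\begin{proof}
In view of Theorem~\ref{thm-annuli}, only (c)$\,\Rightarrow\,$(a) needs a proof.
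Reverse-doubling follows from
$\mu(B_{2r}\setm B_r)\ge r^p\cp(B_r,B_{2r})\gtrsim\mu(B_r)$.

Let $u$ be integrable with an upper gradient $g$ such that
$I=\int_{B_\rho}g^p\,d\mu<\infty$. Let $\bar u(t)$ and $\bar g(t)$ be the mean values
over the sphere $\{|y|=t\}$, and let $t_k=2^{-k}\rho$. We test
$\cp(B_{t_{k+1}},B_{t_k})$ with a multiple of
$y\mapsto\int_{|y|}^\infty\min\{\bar g,j\}\chi_{(t_{k+1},t_k)}\,dt$ and let
$j\to\infty$. By (c) and Jensen's inequality, this gives
$\int_{t_{k+1}}^{t_k}\bar g\,dt\lesssim t_k(I/\mu(B_{t_k}))^{1/p}$. Since
$|\bar u(s)-\bar u(t)|\le\int_s^\rho\bar g$ for a.e.\ $s<t<\rho$, we obtain
\begin{align*}
\vint_{B_\rho}\vint_{B_\rho}|\bar u(|y|)-\bar u(|z|)|\,d\mu(y)\,d\mu(z)
&\le\frac2{\mu(B_\rho)}\int_0^\rho\mu(B_t)\bar g(t)\,dt\\
&\lesssim\frac{I^{1/p}}{\mu(B_\rho)}\sum_{k=0}^\infty t_k\mu(B_{t_k})^{1-1/p}
\lesssim\rho\Bigl(\frac I{\mu(B_\rho)}\Bigr)^{1/p}.
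\end{align*}
The unweighted $1$-Poincar\'e inequality on spheres shows that
$\vint_{B_\rho}|u(y)-\bar u(|y|)|\,d\mu\lesssim\rho\vint_{B_\rho}g\,d\mu$. These two
estimates together give the $p$-Poincar\'e inequality at $0$.
\end{proof}

The next two examples show that each of (P) and (S) covers spaces to which the
estimate in \cite{BBLvol} does not apply.

\begin{example}
Let $p>1$, $n\ge2$ and $w(t)=t^{p-n}\varphi(t)$, where $\varphi(2t)=\varphi(t)$ and
\[
\varphi(t)=\bigl|t-\tfrac32\bigr|^{p-1}
\bigl(-\log\bigl|t-\tfrac32\bigr|\bigr)^p\quad\text{for }1\le t\le2.
\]
Then $\mu(B_r)\simeq r^p$. Since $\varphi^{1/(1-p)}$ is integrable on $[1,2]$,
H\"older's inequality along rays gives $\cp(B_r,B_{2r})\gtrsim1$, and so (P) holds
by Proposition~\ref{prop-radial}. On the other hand, let $1\le p_0<p$. The radial
function which drops linearly from $1$ to $0$ between the radii $\frac32$ and
$\frac32+\eps$ has $p_0$-energy $\lesssim\eps^{p-p_0}\log^p(1/\eps)\to0$. Hence there
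is no $p_0$-Poincar\'e inequality at $0$, although $X$ is complete.
\end{example}

\begin{example}\label{ex-bow-tie}
Let $X=[0,\infty)^n\cup(-\infty,0]^n$, with the Euclidean metric and Lebesgue
measure, where $n\ge2$ and $1\le p\le n$. The Sobolev inequalities on the two
halves show that (S) holds uniformly with $R_0=\infty$, so
Theorems~\ref{thm-annuli} and~\ref{thm-compact} apply. The origin has zero
capacity and separates $X$, so there is no $p$-Poincar\'e inequality at any point.
\end{example}

\begin{example}
For $p>1$ we cannot allow $q=p$ in (S). Let $X=\R^2$ with Lebesgue measure and
$d(y,z)=\max\{|y_1-z_1|,|y_2-z_2|^{1/2}\}$, so that every ball with radius $r$ has
measure $4r^3$. The one-dimensional inequality on horizontal lines gives (S) with
$q=p$ at every point. Let $x=0$. All rectifiable curves are horizontal, so we may
test with $\eta(y_1)\chi_{\{|y_2|<r^2\}}$ for a cut-off function $\eta$. This gives
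$\cp(B_r,B_1)\lesssim r^2$ for $r\le\frac12$. The right-hand side of
\eqref{eq-main} is comparable to $r^{3-p}$, $\log^{-2}(1/r)$ or $1$, according as
$p<3$, $p=3$ or $p>3$. Thus \eqref{eq-main} fails as $r\to0$.
\end{example}

\begin{example}\label{ex-p=1}
Theorem~\ref{thm-condenser} fails for $p=1$ already in unweighted $\R$. Let
$E=\{2^{-k}:1\le k\le n\}$ and $F=-E$, so that $\capp_1(E,F;\R)=1$. Let $\pi$ give
mass $1/n$ to each pair $(2^{-k},-2^{-k})$. The atoms of $\pi_t$ have mass $1/n$ and
are $t/2$-separated. Hence $W_1(\pi)\lesssim1/n$, and \eqref{eq-condenser} fails as
$n\to\infty$.
\end{example}

\begin{example}\label{ex-jumps}
Proposition~\ref{prop-parabolic} fails without \eqref{eq-jumps}. Let $p>1$,
$X=[0,\infty)$, $x=0$ and $\mu=dt+\sum_{j=1}^\infty b_j\delta_j$, where recursively
$b_j=(1+\mu([0,j)))^{p'}+2^j$. The integral in Proposition~\ref{prop-parabolic}
converges. Still, $X$ is $p$-parabolic, because upper gradients can be set to zero
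at the integers. The $p$-Poincar\'e inequality for $B_\rho$ is clear when
$\rho\le1$. For $1\le j<\rho\le j+1$ it follows from
\[
\vint_{B_\rho}|u-u(j)|\,d\mu
\le\frac{b_j^{1/p'}}{\mu(B_\rho)}\int_0^\rho g\,dt
\le\rho\biggl(\vint_{B_\rho}g^p\,d\mu\biggr)^{1/p}.
\]
\end{example}

\end{document}
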